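\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cnab}{\operatorname{cn}_{\mathrm{ab}}}
\newcommand{\cnng}{\operatorname{cn}_{\mathrm{ng}}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\ #3&#4\end{smallmatrix}\right)}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\ #3&#4\end{pmatrix}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
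\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{introresult}[2]{%
  \par\medskip\noindent\textbf{Theorem~\ref{#1} (#2).}\ \itshape}{\par\medskip}

\title{\textbf{Conjugation Diameters and Covering Numbers of Linear Groups over Arbitrary Fields}\\[0.4em]
\large A Short Proof by Induction on the Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be any field and let $n\ge3$. Cooke recently showed that the conjugation diameter of $\SL_n(F)$, its covering number for noncentral classes, and the abelianised covering number of $\GL_n(F)$ all equal $n+1$ if $F$ contains a nontrivial $n$th root of unity, and $n$ otherwise. That proof combines several earlier covering theorems with separate constructions over $\F_2$ and $\F_3$. We give a short proof that assumes nothing beyond the rational canonical form. One induction, valid over all fields, reaches every nonscalar target in $n$ factors, and bordering a matrix twice supplies the one scalar that must also be reached.
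\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec-intro}

Fix a nonscalar invertible matrix, the \emph{seed}, and call its conjugates \emph{letters}. How many letters must be multiplied to obtain a given target? A transvection moves vectors in only one direction, so in dimension $n$ some targets need at least $n$ letters. The difficulty is to show that no other seed does worse than a transvection. This has to be done even when the seed has no eigenvalue in the field, when the field is too small for general position arguments, and when the conjugating matrices must have determinant one.

\subsection{Diameter and determinant fibres}

The question has three standard forms, defined in Section~\ref{sec-words}. The conjugation diameter $\Delta$ allows several seeds, their inverses, and words of any length up to a bound. The covering numbers $\cnng$ and $\cnab$ ask for an exact power of a single class to fill, respectively, the whole group or a \emph{determinant fibre} $\D(a)=\{X\in\GL_n(F):\det X=a\}$. Cooke \cite{Cooke} found that the three answers agree. Put $\mu_n(F)=\{\zeta\in F:\zeta^n=1\}$, and let $[P]$ be $1$ or $0$ according as $P$ is true or false.

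\begin{introresult}{thm-main}{Diameter and covering numbers}
For every field $F$ and every $n\ge3$,
\[
\Delta(\SL_n(F))=\cnng(\SL_n(F))=\cnab(\GL_n(F))=n+[\mu_n(F)\ne\{1\}].
\]
The transvection class attains each of the three values.
\end{introresult}

Our purpose is to give a short and self-contained proof of this theorem.

\subsection{Nonscalar targets and the determinant scalar}

Most of the work lies in the following statement.

\begin{introresult}{thm-nonscalar}{Nonscalar coverage over every field}
Let $n\ge3$, and let $C$ be the $\SL_n(F)$-conjugacy class of a nonscalar matrix $g\in\GL_n(F)$ of determinant $d$. Then every nonscalar matrix in $\D(d^n)$ lies in $C^n$.
\end{introresult}

We argue by induction, passing to the quotient by a minimal $g$-invariant subspace $W$. One letter makes the product agree with the target on $W$ when $W$ is a line, and two letters do so otherwise. All the other letters preserve $W$, and induction chooses their action on the quotient. What remains is an error in one off-diagonal block. Removing it is a linear problem, which we can solve if the letters on the quotient have no common eigenvector. We therefore carry that condition through the induction.

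The induction ends at a cyclic seed or at a sum of two equal $2\times2$ blocks. Seeds that differ from a scalar by a matrix of rank one are handled separately, by elimination. For cyclic seeds we prove a factorisation by bordering a matrix twice (Proposition~\ref{prop-decomposition}). The same factorisation puts the scalar $dI$ in $C^n$ when $\mu_n(F)=\{1\}$, which is the only further construction that the main theorem needs.

\subsection{Earlier work and contributions}

The invariant $\Delta$ comes from K\k{e}dra, Libman and Martin \cite{KLM}, and fibre covering from Vaserstein and Wheland \cite{VW}. The proof in \cite{Cooke} is divided according to the field. For $|F|\ge4$ it quotes Theorem~\ref{thm-nonscalar} from Lev \cite[Theorem 2]{Lev96}, along with Lev's theorem on scalar targets. Over $\F_3$ it quotes the extended covering theorem of Kn\"uppel and Nielsen \cite{KN}. An appendix treats the remaining cases using the cyclic decomposition theorem of B\"unger and Nielsen \cite{BN}, Dvir's theorem for $A_8$ \cite{Dvir}, and a case analysis in $\SL_4(\F_3)$. Rank-one seeds rest on Ellers and Lausch \cite{EL}. Slips in the printed proofs of \cite{BN,KN} have to be repaired or avoided along the way.

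We assume none of these results, but we do borrow ideas.

\begin{itemize}
\item \textbf{Reduction to nonscalars and $dI$.} This reduction, one-letter completion, the rotation word in Corollary~\ref{cor-scalar}, the companion target in Proposition~\ref{prop-lower} and the splitting of a rank-one factor are all taken from \cite{Cooke}.
\item \textbf{Rank-one seeds.} Lemma~\ref{lem-elimination} is classical elimination in the manner of Dieudonn\'e \cite{Dieudonne} and of \cite{EL}. Keeping the quotient nonscalar at each step is also the device behind Sourour's factorisation theorem \cite{Sourour}.
\item \textbf{Cyclic factors.} The bordering lemma is due to Farahat and Ledermann \cite{FL}. Proposition~\ref{prop-decomposition} is a variant of \cite[Theorem 1.2]{BN} in which the cyclic factor lies in a prescribed \emph{special linear} class. Coverage by three cyclic classes goes back to Lev \cite{Lev93}.
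\item \textbf{The off-diagonal block.} Absorbing a unipotent factor into conjugates is familiar from Ellers and Gordeev \cite{EG}. The duality calculation in Lemma~\ref{lem-corner} is standard; compare Scott \cite{Scott}.
\end{itemize}

Our contribution is the induction with its eigenvector condition, together with the direct proofs of its two base cases. The size of $F$ matters only for a few elementary choices in those base cases. Theorem~\ref{thm-nonscalar} also includes the cases over $\F_3$ with $n=4$, or with $n$ even and $d=-1$, where the general bound in \cite{Cooke} is $n+1$ letters.

\subsection{Organisation}

Section~\ref{sec-words} sets up the notation. Section~\ref{sec-rank-one} proves the lower bound and treats rank-one seeds. Section~\ref{sec-cyclic} gives the cyclic factorisation and reaches $dI$. Section~\ref{sec-products} carries out the induction and proves both theorems. Appendix~\ref{sec-appendix}, which they do not need, recovers the rank-one product criterion of \cite{Cooke} as well.

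\section{Conjugacy words and class powers}
\label{sec-words}

Throughout, $F$ is a field, $n\ge3$ and $V=F^n$. Eigenvalues and eigenvectors are taken over $F$.

\begin{definition}[Diameter and covering numbers]
The \emph{conjugation diameter} $\Delta(\SL_n(F))$ is the least $k$ such that, for every finite normally generating set $S$, each element of $\SL_n(F)$ is a product of at most $k$ conjugates of members of $S\cup S^{-1}$. The number $\cnng(\SL_n(F))$ is the least $k$ such that $C^k=\SL_n(F)$ for every noncentral conjugacy class $C$ of $\SL_n(F)$. The number $\cnab(\GL_n(F))$ is the least $k$ such that $C^k=\D((\det C)^k)$ for every noncentral conjugacy class $C$ of $\GL_n(F)$.
\end{definition}

From now on the \emph{class} of an invertible matrix is its orbit under conjugation by matrices of determinant one, and \emph{similar} refers to arbitrary conjugation. A class is \emph{full} if it is a whole similarity class. This holds whenever the matrix has a $1\times1$ direct summand, since its centraliser then contains matrices of every nonzero determinant. A change of basis permutes the classes, so we may compute in any basis. We may also replace a target by any member of its class.

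Conjugation lets us prescribe some values of a letter.

\begin{lemma}[Prescribing a letter]
\label{lem-letter}
Let $C$ be the class of $g$. Suppose that
\[
(v_1,\dots,v_k,gv_1,\dots,gv_k)\quad\text{and}\quad(w_1,\dots,w_k,u_1,\dots,u_k)
\]
are independent lists, with equal determinants if $2k=n$. Then some $c\in C$ has $cw_i=u_i$ for all $i$. In particular, if $g$ is nonscalar and $w,u$ are independent, then $cw=u$ for some $c\in C$.
\end{lemma}

\begin{proof}
Conjugate $g$ by an element of $\SL_n(F)$ carrying the first list to the second.
\end{proof}

\begin{lemma}[One-letter completion]
\label{lem-completion}
Let $C$ be a nonscalar class of determinant $d$. For each $X\in\GL_n(F)$ there is $c\in C$ with $Xc^{-1}$ nonscalar. Hence, if $C^\ell$ contains the nonscalars of $\D(d^\ell)$, then $C^j=\D(d^j)$ for all $j>\ell$.
\end{lemma}

\begin{proof}
Fix $w\ne0$ and choose $c\in C$ with $cw\notin\langle w,Xw\rangle$. Then $c$ is not proportional to $X$. For the second assertion write $X=(Xc^{-1})c$ and use induction on $j$.
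\end{proof}

\section{Rank-one seeds and the lower bound}
\label{sec-rank-one}

For a nonzero vector $u$ and a nonzero functional $\varphi$, the map $I+u\varphi$ has determinant $\theta=1+\varphi(u)$. If $\theta\ne1$ it is similar to $\operatorname{diag}(\theta,1,\dots,1)$. If $\theta=1$ it is a \emph{transvection}, similar to $\sm1101\oplus I$. The maps of this form with a given determinant $\theta\ne0$ therefore make up one full class. The transvection class is closed under inversion.

\begin{proposition}[Lower bound]
\label{prop-lower}
Some element of $\SL_n(F)$ is not a product of fewer than $n+[\mu_n(F)\ne\{1\}]$ transvections.
\end{proposition}

\begin{proof}
Fewer than $n$ transvections have a common nonzero fixed vector. The companion matrix of $x^n+ax+(-1)^n$ has determinant one, and has no such vector if $a\ne-1-(-1)^n$. Now let $1\ne\zeta\in\mu_n(F)$, and suppose that $\zeta I=t_1\cdots t_k$ with $1\le k\le n$ transvections. Then $\zeta t_1^{-1}=t_2\cdots t_k$ fixes a nonzero vector, although its only eigenvalue is $\zeta$.
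\end{proof}

For the matching upper bound we enlarge the fixed space of the target by one dimension at a time.

\begin{lemma}[Elimination]
\label{lem-elimination}
Let $X\in\GL_n(F)$ fix pointwise a subspace $K$ of codimension $r\ge1$. Suppose that $r=1$ or that $X$ is nonscalar on $V/K$. If $\theta_1\cdots\theta_r=\det X$, then $X=t_1\cdots t_r$ with $\rank(t_i-I)\le1$ and $\det t_i=\theta_i$.
\end{lemma}

\begin{proof}
For $r=1$ take $t_1=X$. Otherwise choose $v$ with $v,Xv$ independent modulo $K$, and a functional $\varphi$ vanishing on $K$ with $\varphi(v)=1$ and $\varphi(Xv)=\theta_1$. Put $u=Xv-v$ and $t_1=I+u\varphi$. Then $\det t_1=\theta_1$, and $t_1^{-1}X$ fixes $K'=K+Fv$ pointwise.

If $r\ge3$, we may add to $\varphi$ a nonzero functional $\psi$ vanishing on $K'$ and on $Xv$. This multiplies $t_1^{-1}X$ on the left by $I-\theta_1^{-1}u\psi$, which is nonscalar on $V/K'$. For one of the two choices, $t_1^{-1}X$ is therefore nonscalar on $V/K'$. Induction on $r$ finishes the proof.
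\end{proof}

\begin{corollary}[Rank-one seeds]
\label{cor-rank-one}
Theorem~\ref{thm-nonscalar} holds if $\rank(g-bI)=1$ for some $b\in F$.
\end{corollary}

\begin{proof}
Since $b$ is an eigenvalue of $g$, it is nonzero, and after rescaling $b=1$. Apply Lemma~\ref{lem-elimination} with $K=0$ and every $\theta_i=d$. Each factor lies in $C$, unless $d=1$ and that factor is $I$. In that case delete the identity factors. At least one transvection remains, and we restore the length by repeated use of
\[
I+u\varphi=(I+u\psi)\bigl(I+u(\varphi-\psi)\bigr),\qquad \psi(u)=0,\quad\psi\ne0,\varphi.
\]
Such a $\psi$ exists because $n\ge3$.
\end{proof}

\section{Cyclic factors and the determinant scalar}
\label{sec-cyclic}

For a $k\times k$ matrix $T$ and a column $y$, put $\vol(T,y)=\det(y,Ty,\dots,T^{k-1}y)$. If this is nonzero, then $T$ is \emph{cyclic} and $y$ is a \emph{cyclic vector}. Two invertible matrices with the same characteristic polynomial and with cyclic vectors of the same volume lie in the same class: the map between the two resulting bases has determinant one and conjugates one matrix to the other.

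\begin{lemma}[Bordering]
\label{lem-border}
Let $y$ be a cyclic vector for the $k\times k$ matrix $T$. Every matrix $A=\sm{\ast}{\ast}{y}{T}$ of size $k+1$ has $\vol(A,e_1)=\vol(T,y)$. Its top row can be chosen to make its characteristic polynomial any monic polynomial of degree $k+1$.
\end{lemma}

\begin{proof}
Modulo $e_1$, the vector $A^je_1$ is $T^{j-1}y$ plus a combination of the $T^iy$ with $i<j-1$. This gives the volume. In the basis $e_1,y,\dots,T^{k-1}y$, the matrix $A$ has an arbitrary top row, ones on the subdiagonal and zeros below it. The cofactors of the top row of $xI-A$ are then, up to sign, monic of degrees $k,k-1,\dots,0$. Expansion along that row proves the second claim.
\end{proof}

The next lemma provides the matrix that we shall border.

\begin{lemma}[A triangular product]
\label{lem-triangular}
For each $S\in\GL_k(F)$, $k\ge1$, there is a basis with the following property. Given any $a_1,\dots,a_{k-1}\in F^\times$, there is a cyclic matrix $T$ such that $TS$ is strictly upper triangular with superdiagonal $a_1,\dots,a_{k-1}$.
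\end{lemma}

\begin{proof}
If $S$ is cyclic, take a basis with $Se_{i+1}=e_i$ for $i<k$. Then $e_1,\dots,e_{k-1},Se_1$ is also a basis. Define $Te_i=a_ie_i+e_{i-1}$ for $i<k$, where $e_0=0$, and $T(Se_1)=0$. Then $TS$ has the required form. Moreover $T$ is cyclic, being the direct sum of an invertible cyclic map and a $1\times1$ zero block.

Otherwise $S=S_1\oplus S_2$ with smaller blocks. Induction gives cyclic $T_1,T_2$, with characteristic polynomials $f_1,f_2$, which supply all the $a_i$ except the one between the blocks. The cyclic module $F[x]/(f_1f_2)$ has a submodule isomorphic to $F[x]/(f_1)$ with quotient $F[x]/(f_2)$. Hence $T=\sm{T_1}{R}{0}{T_2}$ is cyclic for some $R$. The strictly upper triangular matrix $TS$ then has rank $k-1$, so the remaining superdiagonal entry is nonzero. Rescaling $R$ gives it the required value and replaces $T$ by a similar matrix.
\end{proof}

We now border twice, once for each factor of a decomposition. One superdiagonal entry stays free, and it selects the special linear class.

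\begin{proposition}[Cyclic decomposition]
\label{prop-decomposition}
Let $M\in\GL_n(F)$ be nonscalar, let $\mathcal K$ be the class of a cyclic matrix in $\GL_n(F)$, and let $q$ be monic of degree $n-1$ with $q(0)\ne0$. Then there are $H\in\GL_n(F)$ and an eigenvector $v$ of $H$ such that
\begin{enumerate}[label=(\roman*)]
\item $H$ induces on $V/Fv$ a cyclic map with characteristic polynomial $q$;
\item $HM\in\mathcal K$, and $v$ is a cyclic vector for $HM$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $z$ with $z$ and $v=Mz$ independent. Neither $z$ nor $Mv$ lies in $Fv$, so some functional $\varphi$ has $\varphi(v)=0$, $\varphi(z)=1$ and $\gamma=\varphi(Mv)\ne0$. Take the basis consisting of $v$, $z$ and a basis of $\ker\varphi\cap\ker(\varphi M)$. In it,
\[
M=\begin{pmatrix}\ast&1&\ast\\ \gamma&0&0\\ \ast&0&S\end{pmatrix},
\]
where $S$ has size $k=n-2$ and is invertible because $\det M=-\gamma\det S$. Choose the last $k$ basis vectors as in Lemma~\ref{lem-triangular}. The last $n-1$ rows of $M$ form a matrix $(b\mid 0\oplus S)$, where the column $b$ has first entry $\gamma$.

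\textbf{First border.} Let $a_1\in F^\times$ be a parameter, put $a_2=\dots=a_k=1$, and take $T$ from Lemma~\ref{lem-triangular}. The last row of $T$ is zero, so a cyclic vector $y$ for $T$ has nonzero last entry. Scale that entry to $a_k$. Lemma~\ref{lem-border} gives a cyclic matrix $G=\sm{\ast}{\ast}{y}{T}$ with characteristic polynomial $q$. Now
\[
N=G(0\oplus S)=\mat{0}{\ast}{0}{TS}
\]
is strictly upper triangular, with superdiagonal $a_0,a_1,\dots,a_{k-1}$ for some $a_0$. The last row of $G$ is $(a_k,0,\dots,0)$. Hence $Gb$ has last entry $a_k\gamma$, and expanding the determinant of $G(1\oplus S)$ along its last row gives $a_0a_1\cdots a_k=\pm q(0)\det S$. The vectors $N^jGb$ form a triangular system, and so
\[
\vol(N,Gb)=\pm\gamma^{k+1}a_0a_1^2\cdots a_k^{k+1}=\pm\gamma^{k+1}q(0)\det(S)\,a_1,
\]
with signs depending only on $k$. Choose $a_1$ to make this the volume of a cyclic vector for some member of $\mathcal K$.

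\textbf{Second border.} Lemma~\ref{lem-border} now gives a matrix $A=\sm{\ast}{\ast}{Gb}{N}$ in $\mathcal K$ with cyclic vector $v$. Its last $n-1$ rows are $G$ times those of $M$. Thus $H=AM^{-1}$ has the form $\sm{\ast}{\ast}{0}{G}$.
\end{proof}

The eigenvalue of $H$ on $v$ is determined by taking determinants, and it is allowed to be a root of $q$. For this reason the rotation word of \cite{Cooke} can be used in every dimension and characteristic.

\begin{corollary}[The determinant scalar]
\label{cor-scalar}
Let $g$ be nonscalar, with class $C$ and determinant $d$. Then $dI$ is a product of $n$ matrices similar to $g$. If $\mu_n(F)=\{1\}$, then $dI\in C^n$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop-decomposition} with $M=g$, with $q=(x^n-1)/(x-1)$, and with $\mathcal K$ the class of the companion matrix of $x^n-d$. Then $\det H=(-1)^{n-1}$, which is also the determinant of $H$ on $V/Fv$. So $Hv=v$, and $H$ has characteristic polynomial $x^n-1$. By the Cayley--Hamilton theorem,
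\[
(HgH^{-1})(H^2gH^{-2})\cdots(H^ngH^{-n})=(Hg)^nH^{-n}=dI.
\]
Since $\det H\in\mu_n(F)$, the factors lie in $C$ when $\mu_n(F)=\{1\}$.
\end{proof}

\section{Class products and the upper bound}
\label{sec-products}

For the remaining seeds we prove a stronger form of nonscalar coverage.

\begin{definition}[Good seeds]
A nonscalar matrix $g\in\GL_n(F)$ of determinant $d$ is \emph{good} if each nonscalar in $\D(d^n)$ is a product of $n$ members of the class of $g$ that have no common eigenvector.
\end{definition}

Appending letters cannot create a common eigenvector. By Lemma~\ref{lem-completion}, once all nonscalars of $\D(d^\ell)$ have words of length $\ell$ without a common eigenvector, all members of $\D(d^j)$ have such words of length $j$, for every $j>\ell$. We call this \emph{padding}.

\subsection{The two base cases}

\begin{proposition}[Cyclic seeds]
\label{prop-cyclic}
Every cyclic $g\in\GL_n(F)$ is good.
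\end{proposition}

\begin{proof}
Let $C$ be the class of $g$ and $d=\det g$. Choose $q$ monic of degree $n-1$, with $q(0)\ne0$, vanishing neither at $\lambda=(-1)^{n-1}d^2/q(0)$ nor at any product $bb'$ of eigenvalues of $g$. If $F$ is finite, take $q$ irreducible. If $F$ is infinite, take $x^{n-1}+ax+1$ with $a$ outside a finite set. Let $\mathcal H$ be the class of the direct sum of $\lambda$ and the companion matrix of $q$. It is full. Since $q(\lambda)\ne0$, it contains every $H$ of determinant $d^2$ that satisfies Proposition~\ref{prop-decomposition}(i).

That proposition, with $M=g^{-1}$ and $\mathcal K=C$, gives $H=cg\in\mathcal H$ with $c\in C$ and $v$ cyclic for $c$. A common eigenvector of $c$ and $g$ is an eigenvector of $H$ whose eigenvalue is not a root of $q$. It therefore lies in $Fv$, which is impossible as $v$ is cyclic for $c$. By conjugation, every member of $\mathcal H$ is a product of two letters with no common eigenvector.

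Let $X\in\D(d^3)$ be nonscalar. The same proposition, with $M=X^{-1}$ and $\mathcal K=C^{-1}$, gives $X\in C\mathcal H$. Pad from three letters to $n$.
\end{proof}

In the other base case the seed is conjugate to a multiple of its inverse, so the problem is to write the target as a product of two commutators.

\begin{proposition}[Two equal blocks]
\label{prop-blocks}
If $h\in\GL_2(F)$ is nonscalar, then $g=h\oplus h$ is good.
\end{proposition}

\begin{proof}
We use repeatedly that nonscalar $2\times2$ matrices with the same trace and determinant are similar. Let $C$ be the class of $g$, and put $\delta=\det h$ and $\tau=\tr h$. Then $\delta h^{-1}=shs^{-1}$ for some $s$, and conjugating $g$ by $s\oplus(\det s)^{-1}s$ shows that $\delta C^{-1}=C$. After dividing the target by $\delta^2$, it suffices to write each nonscalar $X\in\SL_4(F)$ as $c_1^{-1}c_2c_3^{-1}c_4$, where the $c_i\in C$ have no common eigenvector.

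\textbf{The last two letters.} Choose $h'$ in the class of $h$, not proportional to $h$ and sharing no eigenvector with it. If $h$ has no eigenvector, its conjugate by any transvection will do. If $h$ has $j\ge1$ eigenlines, then $F^2$ has at least $2j$ lines, and we use the double transitivity of $\SL_2(F)$ on lines. The matrix $Y=h^{-1}h'\in\SL_2(F)$ is nonscalar. It has no eigenvalue $1$: if $hv=h'v\ne0$, then $v$ is not an eigenvector, and by Cayley--Hamilton $h$ and $h'$ agree on the basis $v,hv$.

Now $I\oplus Y=(h\oplus h)^{-1}(h\oplus h')$, and the class of $I\oplus Y$ is full. So every $B$ similar to $I\oplus Y$ can be written $c_3^{-1}c_4$, where all common eigenvectors of $c_3,c_4\in C$ lie in the fixed plane of $B$.

\textbf{The first two letters.} Let $W$ be a plane and $W'$ a common complement of $W$ and $XW$. In a basis adapted to $W\oplus W'$, with blocks of size two, write
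\[
X=\mat I0SI\mat{P}{\ast}{0}{Q},\qquad L=\mat{P}{0}{SP}{I},\qquad c_R=\mat{0}{-\delta R^{-1}}{R}{\tau I}.
\]
Let $\kappa$ be the determinant of a matrix conjugating $c_I$ to $g$. Since $I\oplus R$ conjugates $c_I$ to $c_R$, we have $c_R\in C$ whenever $\det R=\kappa$. Suppose that we can arrange
\begin{equation}
\label{eq-goal}
\det P=1,\qquad\det R=\kappa,\qquad RPR^{-1}Q\text{ is similar to }Y.
\end{equation}
Then $c_1=Lc_RL^{-1}$ and $c_2=c_R$ lie in $C$, and $X=c_1^{-1}c_2B$, where
\[
B=(c_R^{-1}Lc_R)(L^{-1}X)=\mat{I}{\ast}{0}{RPR^{-1}Q}
\]
is similar to $I\oplus Y$ and has fixed plane $W$. As $c_2W\cap W=0$, the four letters have no common eigenvector.

It remains to arrange \eqref{eq-goal}. We may conjugate $X$ by $\sm IZ0I$. If $I+ZS$ is invertible, this has the effect
\begin{equation}
\label{eq-move}
(P,Q)\longmapsto\bigl((I+ZS)P,\ (I+SZ)^{-1}Q\bigr).
\end{equation}
Let $f$ be the minimal polynomial of $X$.

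\textbf{Case 1: $f$ is not an irreducible quadratic.} We can choose $W$ with $\dim(W\cap XW)=1$. If $\deg f\ge3$, take $\langle v,Xv\rangle$ with $v,Xv,X^2v$ independent. Otherwise $X$ is a sum of two $2\times2$ blocks with eigenvalues in $F$, the first nonscalar. Take the span of a nonzero non-eigenvector of the first block and an eigenvector of the second.

Then $S$ has rank one, and we choose the basis so that $S=\sm1000$. Apply \eqref{eq-move} with $Z=\sm{\alpha-1}{\beta}{\alpha\sigma}{0}$ and $\alpha=(\det P)^{-1}$. The new pair is
\[
\mat10\sigma1P_0,\qquad Q_0=\mat\alpha\beta01^{-1}Q,\qquad\text{where }P_0=\mat\alpha001P\in\SL_2(F).
\]
Fix $\beta\in\{0,1\}$ making $Q_0$ nonscalar. Choose $R$ of determinant $\kappa$ whose second column $Re_2$ is not an eigenvector of $Q_0$. We may assume that $Q_0Re_2\notin F\,RP_0^{-1}e_2$. Indeed, if this fails then $P_0^{-1}e_2\notin Fe_2$, and adding the second column of $R$ to the first moves the line on the right. Thus $P_0R^{-1}Q_0R$ has nonzero $(1,2)$ entry. The matrix $\sm10\sigma1P_0R^{-1}Q_0R\in\SL_2(F)$ is therefore nonscalar, and has trace $\tr Y$ for a suitable $\sigma$. This gives \eqref{eq-goal}.

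\textbf{Case 2: $f$ is an irreducible quadratic.} Then $X$ is similar to $X_1\oplus X_1$ with $X_1=\sm1\ast1\ast$. So in a suitable basis $S=P=I$ and $Q=\varepsilon I$, where $\varepsilon=\pm1$. If $F\ne\F_2$ we may assume $\kappa\ne1$. Indeed, $f(a)\ne1$ for some $a\in F$, and the change of basis corresponding to $(X_1-aI)\oplus I$ preserves $X$ and rescales $\kappa$ by $f(a)^{\pm1}$.

Put $\sigma=\varepsilon\tr Y-2$ and $R=\sm10\sigma\kappa$. There is $G\in\SL_2(F)$ with $GR^{-1}G^{-1}=\sm110{\kappa^{-1}}$. For $\kappa\ne1$ this holds because the eigenvalues are distinct. Over $\F_2$ it holds because $\sigma\ne0$, as $Y$ has no eigenvalue $1$. Applying \eqref{eq-move} with $Z=G-I$ gives $P=G$ and $Q=\varepsilon G^{-1}$. Hence $RPR^{-1}Q=\varepsilon\sm11\sigma{\sigma+1}$, which is similar to $Y$.
\end{proof}

\subsection{Passing to a quotient}

The inductive step needs two lemmas. The first spends one or two letters to prescribe the target on a subspace.

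\begin{lemma}[Matching on a subspace]
\label{lem-matching}
Let $C$ be the class of a nonscalar $g$, and let $k\ge1$. If $k\ge2$, suppose that $g$ acts on some invariant subspace as $h\oplus h$, with $h$ cyclic of size $k$. Let $W$ be a $k$-dimensional subspace, let $A\in\GL(W)$, and let $X\in\GL_n(F)$ satisfy $XW\ne W$. Then there is a product $p$ of $\min(k,2)$ members of $C$ such that
\begin{enumerate}[label=(\roman*)]
\item $p^{-1}X$ preserves $W$ and acts on it as $A$;
\item the rightmost factor $c$ of $p$ satisfies $cW\cap W=0$;
\item if $2k<n$, then $p^{-1}X$ is nonscalar on $V/W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a basis $w_1,\dots,w_k$ of $W$ and put $w_i'=XA^{-1}w_i$. Condition (i) says that $pw_i=w_i'$ for all $i$. For $k=1$, Lemma~\ref{lem-letter} gives (i) and (ii).

Let $k\ge2$. The two copies of $h$ have bases $(y_i)$ and $(z_i)$ with $gy_i=y_{i+1}$ and $gz_i=z_{i+1}$ for $i<k$. Take $y_i$ and $z_i$ for all odd $i<k$, and also $y_{k-1}+z_k$ if $k$ is odd. These $k$ vectors and their images under $g$ span both copies, so they provide the first list in Lemma~\ref{lem-letter}.

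Extend a basis of $W\cap XW$ to a basis of $W$ by $e_1,\dots,e_j$, and to a basis of $XW$ by $e_1',\dots,e_j'$. Here $j\ge1$. For $\alpha,\beta\in F^\times$ put $u_1=\alpha e_1+\beta e_1'$ and $u_i=e_i+e_i'$ for $1<i\le j$. As $2k\le n$, we can take $u_{j+1},\dots,u_k$ independent modulo $W+XW$. The lists $(w_1,\dots,w_k,u_1,\dots,u_k)$ and $(u_1,\dots,u_k,w_1',\dots,w_k')$ are independent. If $2k=n$, their determinants are fixed nonzero multiples of $\beta$ and $\alpha$ respectively, so both can be prescribed. Lemma~\ref{lem-letter} gives $c,c'\in C$ with $cw_i=u_i$ and $c'u_i=w_i'$. Put $p=c'c$.

Finally let $2k<n$, with any $k\ge1$. Choose $0\ne w\in W$ and a functional $\psi\ne0$ vanishing on $W+cW$, and put $t=I+w\psi$. Replacing $c$ by $tct^{-1}$ does not change its values on $W$, and multiplies $p^{-1}X$ on the left by
\[
tc^{-1}t^{-1}c=t\bigl(I-(c^{-1}w)(\psi c)\bigr).
\]
This induces a transvection on $V/W$, since $c^{-1}w\notin W$. One of the two choices therefore satisfies (iii).
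\end{proof}

The second lemma adjusts the off-diagonal block without using any further letters.

\begin{lemma}[The off-diagonal block]
\label{lem-corner}
Let $g_i=\sm{h_i}{\ast}{0}{g_i'}$, for $1\le i\le\ell$, be invertible matrices with the same block sizes. Suppose that $J=0$ is the only matrix with $g_i'J=Jh_i$ for all $i$. Then conjugating the $g_i$ separately by matrices $U(Z)=\sm IZ0I$ can give their product any upper right block.
\end{lemma}

\begin{proof}
Put $\gamma_i(Z)=h_iZ(g_i')^{-1}$, so that $g_iU(Z)g_i^{-1}=U(\gamma_iZ)$. Then
\[
\prod_{i=1}^\ell U(Z_i)g_iU(Z_i)^{-1}=U\Bigl(\sum_{i=1}^\ell\gamma_1\cdots\gamma_{i-1}(1-\gamma_i)Z_i\Bigr)\,g_1\cdots g_\ell .
\]
The sum is linear in $(Z_1,\dots,Z_\ell)$, and we must show that it takes every value. A functional $\omega(Z)=\tr(JZ)$ vanishing on all its values satisfies $\omega\gamma_1=\omega$, then $\omega\gamma_2=\omega$, and so on. These equations say that $(g_i')^{-1}Jh_i=J$ for all $i$. Hence $\omega=0$.
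\end{proof}

\begin{proposition}[The induction]
\label{prop-induction}
If $g\in\GL_n(F)$ has $\rank(g-bI)\ge2$ for every $b\in F$, then $g$ is good.
\end{proposition}

\begin{proof}
We use induction on $n\ge3$, and may assume that neither Proposition~\ref{prop-cyclic} nor Proposition~\ref{prop-blocks} applies. Write $V=V_1\oplus\dots\oplus V_r$ with cyclic summands whose polynomials satisfy $f_1\mid\dots\mid f_r$. Then $r\ge2$. Let $W\subseteq V_1$ be a minimal nonzero invariant subspace, and put $k=\dim W$ and $m=n-k$. Write $g=\sm{h}{\ast}{0}{g'}$ relative to $W$. The map $h$ is irreducible, hence cyclic. Since $f_1\mid f_2$, the summand $V_2$ contains a second copy of $h$, so Lemma~\ref{lem-matching} is available.

If $\dim V_r\ge3$, put $E=V_r$. Otherwise the rank hypothesis forces $\dim V_{r-1}=\dim V_r=2$, and $r\ge3$ since Proposition~\ref{prop-blocks} does not apply; put $E=V_{r-1}\oplus V_r$. In both cases $E$ embeds in $V/W$, has dimension at least three, and each $g-bI$ has rank at least two on it. Thus $m\ge3$, and $g'$ is good by induction.

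\textbf{The subspace and the quotient.} Put $\ell=n-\min(k,2)$, so that $\ell\ge m$. Choose $h'$ in the class of $h$, with $h'\ne h$ if $k\ge2$, and put $A=h'h^{\ell-1}$. Let $X$ be nonscalar of determinant $(\det g)^n$. Some $k$-dimensional subspace is not $X$-invariant, so after conjugating $X$ in $\SL_n(F)$ we have $XW\ne W$. Lemma~\ref{lem-matching} gives a product $p$ of $n-\ell$ letters with
\[
p^{-1}X=\mat{A}{\ast}{0}{X'},\qquad\det X'=(\det g')^\ell .
\]
If $k\le2$, then $\ell=m$ and $2k<n$, so $X'$ is nonscalar. If $k\ge3$, then $\ell>m$ and padding applies. In either case $X'=g_1'\cdots g_\ell'$, where the $g_i'$ lie in the class of $g'$ and have no common eigenvector.

\textbf{The action of the letters on $W$.} We choose $h_1,\dots,h_\ell$ in the class of $h$, with product $A$, so that no $J\ne0$ satisfies $g_i'J=Jh_i$ for all $i$. If $k=1$, take every $h_i=h$. A nonzero $J$ would then be a common eigenvector of the $g_i'$.

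If $k\ge2$, consider for $1\le j\le\ell$ the tuple whose $j$th entry is $h^{1-j}h'h^{j-1}$ and whose other entries are $h$. Each tuple has product $A$ and makes $W$ a simple module for the free algebra on $\ell$ generators. These modules are pairwise nonisomorphic, because $\ell\ge3$ and the $j$th entry is the only one that differs from the rest. The module $V/W$ defined by $(g_1',\dots,g_\ell')$ has at most $m/2<\ell$ composition factors of dimension $k$. So one of our $\ell$ simple modules has no nonzero homomorphism to $V/W$, and we take that tuple.

\textbf{Lifting.} Block diagonal conjugators of determinant one turn $g$ into letters $g_i=\sm{h_i}{\ast}{0}{g_i'}$. By Lemma~\ref{lem-corner} we may assume that $g_1\cdots g_\ell=p^{-1}X$. Thus $X=pg_1\cdots g_\ell$ is a product of $n$ letters. A common eigenvector of these letters has zero image in $V/W$, by the choice of the $g_i'$. It therefore lies in $W$, contrary to Lemma~\ref{lem-matching}(ii).
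\end{proof}

\subsection{Diameter and fibre covering}

\begin{theorem}[Nonscalar coverage over every field]
\label{thm-nonscalar}
Let $n\ge3$, and let $C$ be the $\SL_n(F)$-conjugacy class of a nonscalar matrix $g\in\GL_n(F)$ of determinant $d$. Then every nonscalar matrix in $\D(d^n)$ lies in $C^n$.
\end{theorem}

\begin{proof}
Either Corollary~\ref{cor-rank-one} or Proposition~\ref{prop-induction} applies to $g$.
\end{proof}

\begin{theorem}[Diameter and covering numbers]
\label{thm-main}
For every field $F$ and every $n\ge3$,
\[
\Delta(\SL_n(F))=\cnng(\SL_n(F))=\cnab(\GL_n(F))=n+[\mu_n(F)\ne\{1\}].
\]
The transvection class attains each of the three values.
\end{theorem}

\begin{proof}
Put $k=n+[\mu_n(F)\ne\{1\}]$, and let $C$ be any nonscalar class, of determinant $d$. We claim that $C^k=\D(d^k)$. If $\mu_n(F)\ne\{1\}$, this follows from Theorem~\ref{thm-nonscalar} and Lemma~\ref{lem-completion}. If $\mu_n(F)=\{1\}$, then $dI$ is the only scalar in $\D(d^n)$, and the claim follows from Theorem~\ref{thm-nonscalar} and Corollary~\ref{cor-scalar}.

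Taking $d=1$ gives $\cnng(\SL_n(F))\le k$. Every noncentral conjugacy class of $\GL_n(F)$ contains such a class $C$, so it too fills its fibre at length $k$, and $\cnab(\GL_n(F))\le k$. Every normally generating subset of $\SL_n(F)$ contains a nonscalar, so $\Delta(\SL_n(F))\le k$.

The transvections form a conjugacy class of both groups, closed under inversion, and by the claim any one of them normally generates $\SL_n(F)$. Proposition~\ref{prop-lower} therefore gives all three reverse inequalities.
\end{proof}

\appendix
\section{Prescribed rank-one factors}
\label{sec-appendix}

In \cite{Cooke} the lower bound is deduced from a complete criterion for rank-one products, which extends \cite{EL}. We have not needed that criterion, but it follows quickly from Lemma~\ref{lem-elimination}.

\begin{proposition}[Rank-one criterion]
Let $k\ge1$. For $1\le i\le k$ let $A_i\in\GL_n(F)$ have $\rank(A_i-b_iI)=1$ and $\det A_i=b_i^n\theta_i$. Given $X\in\GL_n(F)$, put $a=b_1\cdots b_k$ and $r=\rank(X-aI)$. Then $X$ is a product of matrices similar to $A_1,\dots,A_k$ exactly when
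\begin{enumerate}[label=(\roman*)]
\item $\det X=\prod_i\det A_i$ and $k\ge r$, with $k\ge2$ if $r=0$; and
\item if $k=r$ and $X$ acts on $\im(X-aI)$ as a scalar $\beta$, then every $\theta_i=\beta/a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Rescale so that all $b_i=1$, and put $K=\ker(X-I)$. The map $X-I$ identifies the action of $X$ on $V/K$ with its action on $\im(X-I)$.

Suppose $X=t_1\cdots t_k$ with $t_i=I+u_i\varphi_i$ similar to $A_i$. Then $\bigcap_i\ker\varphi_i\subseteq K$, and (i) follows. If $k=r$, the $\varphi_i$ are dual to a basis $v_1,\dots,v_r$ of $V/K$. If the product acts on $V/K$ as $\beta$, so does its cyclic rearrangement beginning with $t_i$. Applying this to $v_i$ gives $t_iv_i=\beta v_i$, so $\theta_i=\beta$.

Conversely, assume (i) and (ii). A factor $I+u\varphi\ne I$ of determinant $\theta\theta'$ splits into rank-one factors of determinants $\theta$ and $\theta'$, namely $(I+u\psi)(I+\theta^{-1}u(\varphi-\psi))$ with $\psi(u)=\theta-1$ and $\psi\ne0,\varphi$. For $X=I$, split the second factor of $A_1A_1^{-1}$ as often as needed. For $X\ne I$, it suffices to find $j\le k$ factors $t_i$ with $\rank(t_i-I)\le1$ and determinants $\theta_1,\dots,\theta_{j-1},\theta_j\cdots\theta_k$: we merge any identity factors with their neighbours and then split.

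If $r=1$ or $X$ is nonscalar on $V/K$, use Lemma~\ref{lem-elimination}. Suppose instead that $r\ge2$ and $X$ acts on $V/K$ as $\beta$. If $k>r$, choose a rank-one factor $t_1$ of determinant $\theta_1$ that fixes $K$ pointwise and is nonscalar on $V/K$, and apply the lemma to $t_1^{-1}X$. If $k=r$, choose $v\notin K$ and $\varphi$ vanishing on $K$ with $\varphi(v)=1$. Then $t_1=I+(Xv-v)\varphi$ has determinant $\beta$, while $t_1^{-1}X$ fixes $K+Fv$ pointwise and acts as $\beta$ on the quotient. Repeating this step gives the $r$ factors.
\end{proof}

\end{document}
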